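\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\prin}{\mathrm{prin}}
\newcommand{\Ks}{\overset{*}{K}{}}

\begin{document}

\title{A short construction of the global propagator for\\ first order systems and the massless Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

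\begin{abstract}
Capoferri and Vassiliev proved that the positive and negative propagators of a first order elliptic system are sums of oscillatory integrals with complex-valued phase functions, global in space and in time. We give a short self-contained proof, which allows the eigenvalues of the principal symbol to have any constant multiplicities. It consists of one integration by parts formula and one induction, carried out inside the positive spectral subspace. For the massless Dirac operator we then derive the principal symbols, the small time expansion of the subprincipal symbols and the third local Weyl coefficients from a single identity for the squared equation. One sign in the known small time expansion is corrected.

\medskip
\noindent{\bf Keywords:} Dirac operator, hyperbolic systems, complex phase functions, Weyl coefficients.

\noindent{\bf 2020 MSC classes:} primary 35L45; secondary 35P20, 35Q41, 58J40.
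\end{abstract}

\tableofcontents

\section{Statement of the problem}

Consider a closed connected Riemannian manifold $(M,g)$ of dimension $d\ge2$, with density $\rho$, and put $T'M:=T^*M\setminus\{0\}$. We write $\Psi^k$ for the classical $m\times m$ pseudodifferential operators of order $k\in\mathbb Z$. Integral kernels are taken with respect to $\rho(y)\,dy$, and $\equiv$ means equality modulo a kernel which is smooth in all variables, time included. Repeated indices are summed, a dot denotes the time derivative, and $D:=-i\partial$.

Let $A\in\Psi^1$ be elliptic and self-adjoint. We assume that the distinct eigenvalues $h^{(j)}$ of $A_\prin$ have constant multiplicities, and number them so that $j$ has the sign of $h^{(j)}$. The eigenprojections are denoted by $P^{(j)}$. The \emph{positive and negative propagators} are
\[
U^\pm(t):=e^{-itA}\,\theta(\pm A),
\]
where $\theta$ is the indicator function of $(0,+\infty)$. Their kernels are denoted by $u^\pm(t,x,y)$.

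Let $h$ be one of the $h^{(j)}$ and let $(x^*,\xi^*)(t;y,\eta)$ be its Hamiltonian trajectory issued from $(y,\eta)\in T'M$. We call the set $\{x=x^*\}$ \emph{the flow}, and write $a|$ for the restriction to it of a function $a(t,x;y,\eta)$.

\begin{definition}\label{def:phase}
Let $J\ni0$ be an open interval. A \emph{phase function} for $h$ is a function $\varphi\in C^\infty(J\times M\times T'M;\mathbb C)$, positively homogeneous of degree one in $\eta$, such that
\[
\text{(i) }\varphi|=0,\qquad\text{(ii) }\varphi_x|=\xi^*,\qquad
\text{(iii) }\det\varphi_{x\eta}|\ne0,\qquad\text{(iv) }\operatorname{Im}\varphi\ge0.
\]
\end{definition}

The basic example is the \emph{Levi-Civita phase function} of \cite{CLV,CV}, given near the flow by
\begin{equation}\label{LC}
\varphi=\langle\xi^*,\exp_{x^*}^{-1}x\rangle+\frac{i\epsilon}2\,\|\eta\|\dist^2(x,x^*),\qquad\epsilon\ge0.
\end{equation}

Let $S^k$ be the class of matrix-valued polyhomogeneous functions $a(t,x;y,\eta)\sim a_k+a_{k-1}+\dots$, with estimates locally uniform in $t$. We call them \emph{amplitudes}, and \emph{symbols} when they do not depend on $x$. Put
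\begin{equation}\label{I}
I(a):=\frac1{(2\pi)^d}\int_{T'_yM}e^{i\varphi}\,a\,w\,\chi\,d\eta,
\qquad
w:=[\rho(x)\rho(y)]^{-1/2}\bigl[{\det}^2\varphi_{x\eta}\bigr]^{1/4}.
\end{equation}
The cut-off $\chi$ vanishes for small $\eta$. For large $\eta$ it is homogeneous of degree zero, equals one near the flow, and is supported in a sufficiently small conic neighbourhood of the flow. This neighbourhood retracts onto $\{t=0,\ x=y\}$, and the branch of the root is fixed by $w=\rho(y)^{-1}$ there.

The main example of $A$ is the massless Dirac operator. Let $M$ be oriented, $d=3$, and let $e_1,e_2,e_3$ be a positively oriented orthonormal framing. Put $\sigma^\alpha:=s^je_j{}^\alpha$, where the $s^j$ are the Pauli matrices, and let $\nabla$ be the Levi-Civita connection. Then
\begin{equation}\label{W}
W:=-i\sigma^\alpha\nabla^S_\alpha,\qquad
\nabla^S_\alpha:=\partial_{x^\alpha}+\omega_\alpha,\qquad
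\omega_\alpha:=\tfrac14\,\sigma_\beta\nabla_\alpha\sigma^\beta .
\end{equation}
If $v_k$ are orthonormal eigenfunctions of $W$ with eigenvalues $\lambda_k$, the local counting functions are $N_\pm(y,\lambda):=\sum_{0<\pm\lambda_k<\lambda}|v_k(y)|^2$.

We pursue two objectives, each by as elementary a route as possible.

\medskip
\textbf{Objective 1\ } Represent $U^\pm(t)$, for all $t$, by integrals \eqref{I}.

\medskip
\textbf{Objective 2\ } For $A=W$, compute the first two terms of the symbols and the first three terms in the mollified asymptotics of $N'_\pm$.

\section{Main results}

Both objectives were first achieved by Capoferri and Vassiliev \cite{CV}. Their main theorem \cite[Theorem~3.3]{CV} is the case of simple eigenvalues in the following statement.

\begin{theorem}\label{main}
For each $j$ choose a phase function for $h^{(j)}$ on $J$, and let $I^{(j)}$ be the corresponding integral \eqref{I}. Then there are symbols $\fa^{(j)}(t;y,\eta)\in S^0$ such that
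\begin{equation}\label{maineq}
u^\pm\equiv\sum_{\pm j>0}I^{(j)}(\fa^{(j)})\qquad\text{on }J\times M\times M.
\end{equation}
One may take $J=\mathbb R$ and use \eqref{LC} with any $\epsilon>0$. When the sum has a single term, its symbol is unique modulo $S^{-\infty}$.
\end{theorem}

Global representations with complex phase functions go back to Laptev, Safarov and Vassiliev \cite{LSV,SaVa}. They were adapted to systems in \cite{CDV} and given a geometric form in \cite{CLV}. The proof in \cite{CV} uses the amplitude-to-symbol operator of \cite{CLV} to write down a hierarchy of transport equations for the whole propagator. The error is estimated by a double eigenfunction expansion, and $U^+$ is then separated from $U^-$ by a further theorem on Fourier transforms in time. Later work \cite{CV1,CV2,CM} constructs a pseudodifferential projection for each eigenvalue of $A_\prin$ and uses these projections to split the propagator. The recent treatment of curl \cite{BCV} also relies on such projections and on the amplitude-to-symbol operator.

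Our proof needs none of these constructions. We remove the error one order at a time and apply $\theta(A)$ to each correction. The error in the initial condition then stays in the range of $\theta(A)$, so negative eigenvalues never enter and there is nothing to separate afterwards. No stationary phase expansion and no calculus of Fourier integral operators is used in proving Theorem~\ref{main}. Apart from the standard pseudodifferential calculus and non-stationary phase estimates \cite{Hor}, its only input is the following.

\medskip
\noindent\textbf{Seeley's theorem \cite{See}.} \emph{If $B\in\Psi^2$ is self-adjoint and positive definite, with positive definite principal symbol, then $B^{-1/2}\in\Psi^{-1}$ and its principal symbol is $B_\prin^{-1/2}$.}

\medskip
We also reprove the other main results of \cite{CV}, which concern $W$:
\begin{enumerate}
\item the principal symbols are given by parallel transport (Theorem~\ref{principal});
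\item the principal and subprincipal symbols have explicit small time expansions in terms of curvature and contorsion (Theorem~\ref{small}, with one sign corrected, see Remark~\ref{sign});
\item the third local Weyl coefficients are $-\mathcal R/(48\pi^2)$, where $\mathcal R$ is scalar curvature (Theorem~\ref{weyl}).
\end{enumerate}
Here the saving comes from the equation $(\partial_t^2+W^2)u^\pm=0$, whose principal part is scalar. It gives the subprincipal symbol in an arbitrary framing directly, without splitting it along eigenspaces or differentiating gauge transformations.

Several ingredients are borrowed. The weight $w$, the argument for condition (iii) and the reduction of amplitudes by parts belong to the method of \cite{LSV,SaVa}; see also \cite{Va} on symbols, and \cite{SR,LY} for the same reduction in semiclassical analysis. Splitting a transport equation into an algebraic and a differential part goes back to Lax \cite{Lax}. Projections serve as initial data in \cite{CM}, and $\theta(W)e^{-it|W|}$ is the starting point of \cite{LS}. Squaring the Dirac equation is a classical device, see e.g.\ \cite{Dim}, and the scalar part of Section~\ref{sec:small} parallels \cite[Section~8]{CLV}. The third Weyl coefficient can also be deduced from known heat invariants, see \cite{LS} and \cite[Remark~8.3]{CV}.

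Section~\ref{sec:general} contains the complete proof of Theorem~\ref{main}. Sections~\ref{sec:principal}, \ref{sec:small} and~\ref{sec:weyl} establish the three results on $W$ in turn.

\section{General first order systems}\label{sec:general}

\subsection{Oscillatory integrals}

Fix $h=h^{(j)}$ and a phase function $\varphi$. The Hamiltonian flow of a homogeneous function preserves the form $\xi\cdot dx$. Hence $\xi^*\cdot x^*_\eta=0$, and the real matrix $x^*_{\eta_\alpha}\cdot\xi^*_{\eta_\beta}$ is symmetric. Differentiating (i) and (ii) in $\eta$ and $t$, we get
\begin{equation}\label{ids}
\varphi_\eta|=0,\qquad\varphi_t|=-h,\qquad
\varphi_{tx}|+h_x+\varphi_{xx}|\,h_\xi=0,\qquad
\varphi_{x\eta}|=\xi^*_\eta-\varphi_{xx}|\,x^*_\eta,
\end{equation}
where $h$ and its derivatives are evaluated at $(x^*,\xi^*)$.

The function \eqref{LC} clearly satisfies (i), (ii) and (iv). For $\epsilon>0$ it satisfies (iii) for all $t$. Indeed, if $\varphi_{x\eta}|\,v=0$ and $p:=x^*_\eta v$, then $\bar p\cdot\varphi_{xx}|\,p=\bar p\cdot\xi^*_\eta v$ is real. Since $\operatorname{Im}\varphi_{xx}|>0$, we have $p=0$. Then also $\xi^*_\eta v=0$, so $v=0$ because the flow map is a diffeomorphism. For $\epsilon=0$ condition (iii) holds for small $t$, as $\varphi_{x\eta}|$ is the identity at $t=0$.

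By \eqref{ids} and (iii), near the flow $\varphi_\eta$ is an invertible matrix times $z:=\exp_{x^*}^{-1}x$. Taylor's formula in $z$ therefore writes any $a\in S^k$ as $a=a|+\varphi_{\eta_\alpha}b_\alpha$ with $b_\alpha\in S^k$, and integration by parts gives
\begin{equation}\label{parts}
I(a)\equiv I(a|)+I\bigl(iw^{-1}\partial_{\eta_\alpha}(wb_\alpha)\bigr).
\end{equation}
Here and below, changing or differentiating $\chi$ produces only smooth terms, because $\varphi_\eta\neq0$ off the flow. By (iv), $I(a)$ is $C^l$ if $k<-d-l$.

Let $\mathcal I^k$ be the space of kernels $u\equiv I(\fa)$, where $\fa\in S^k$ is a symbol.

\begin{lemma}\label{reduce}
If $a\in S^k$ and $a=O(|z|^r)$ with an integer $r\ge0$, then $I(a)\in\mathcal I^{k-\lceil r/2\rceil}$. In particular, $I(a)-I(a|)\in\mathcal I^{k-1}$ for all $a\in S^k$.
\end{lemma}

\begin{proof}
The last amplitude in \eqref{parts} has order $k-1$. If $r\ge1$, then $a|=0$ and that amplitude vanishes on the flow to order at least $r-2$. Iterate \eqref{parts} and sum the resulting symbols asymptotically.
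\end{proof}

\begin{lemma}\label{action}
Let $B\in\Psi^n$ act in $x$. Then $B\mathcal I^k\subset\mathcal I^{k+n}$. Moreover, there is $q\in S^n$ such that $BI(\fa)-I(q\fa)\in\mathcal I^{k+n-2}$ for all symbols $\fa\in S^k$, and
\begin{equation}\label{q}
q_n|=B_\prin,\qquad\partial_xq_n|=(B_\prin)_x+\varphi_{xx}|\,(B_\prin)_\xi\qquad\text{at }(x^*,\xi^*).
\end{equation}
\end{lemma}

\begin{proof}
A partition of unity in $(t;y,\eta)$ commutes with $B$. So we may assume that $f:=e^{i\varphi}w\chi\fa$ is supported in one chart, that $|\varphi_x-\xi^*|\le|\xi^*|/4$ on its support, and that $B=B(x,D)$. For a multi-index $\nu$, induction on $|\nu|$ gives
\[
(D_x-\xi^*)^\nu f=e^{i\varphi}w\sum_{l\le|\nu|}p_{\nu l}\,\fa ,
\]
where $p_{\nu l}\in S^l$ is scalar, is independent of $\fa$, and vanishes on the flow to order at least $2l-|\nu|$. After integration by parts as in Lemma~\ref{reduce}, each $p_{\nu l}$ thus counts as an amplitude of order $\lfloor|\nu|/2\rfloor$.

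Expand $B(x,\xi)$ in powers of $\xi-\xi^*$. The term $\frac1{\nu!}\partial_\xi^\nu B(x,\xi^*)(D_x-\xi^*)^\nu f$ contributes an element of $\mathcal I^{k+n-\lceil|\nu|/2\rceil}$. The terms with $|\nu|\le2$ define $q$, and
\[
q_n=B_\prin(x,\xi^*)+(B_\prin)_\xi(x,\xi^*)\cdot(\varphi_x-\xi^*)+O(|z|^2),
\]
which gives \eqref{q}.

It remains to treat the Taylor remainder of order $N$. Where $|\xi-\xi^*|\ge|\xi^*|/3$, the Fourier transform of $f$ in $x$ and its derivatives decay rapidly in $(\xi,\eta)$, by non-stationary phase. Up to a smooth error we may therefore insert a homogeneous cut-off to $|\xi-\xi^*|\le|\xi^*|/2$. The remainder then contributes
\[
\sum_{|\nu|=N}\iiint e^{i(x-x')\cdot\xi}\,r_\nu\,(D_{x'}-\xi^*)^\nu f(x')\,dx'\,d\xi\,d\eta ,
\]
where $r_\nu$ has order $n-N$ jointly in $(\xi,\eta)$ and is supported where $|\xi|\asymp|\eta|$. The same integrations by parts in $\eta$ lower the order of the integrand to $k+n-N/2$. So the remainder is as smooth as we wish for large $N$, and asymptotic summation completes the proof.
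\end{proof}

\begin{lemma}\label{zero}
For a symbol $\fa\in S^k$, the restriction of $I(\fa)$ to $t=0$ is the kernel of an operator in $\Psi^k$ with principal symbol $\fa_k(0;y,\eta)$.
\end{lemma}

\begin{proof}
At $t=0$ we have, in a chart, $\varphi=(x-y)\cdot\eta+\psi$ with $\psi=O(|x-y|^2)$ and $\operatorname{Im}\psi\ge0$. Put $\varphi_s:=(x-y)\cdot\eta+s\psi$. Then
\[
e^{i\varphi}=\sum_{n<N}\frac{(i\psi)^n}{n!}\,e^{i\varphi_0}+\int_0^1\frac{(1-s)^{N-1}}{(N-1)!}\,(i\psi)^Ne^{i\varphi_s}\,ds .
\]
Near the diagonal $\partial_\eta\varphi_s$ is an invertible matrix times $x-y$. As $x-y$ does not depend on $\eta$, each factor $x-y$ lowers the order by one upon integration by parts. The $n$-th term thus gives an operator in $\Psi^{k-n}$, and the remainder has order $k-N$. Finally, $w\rho(y)=1$ on the diagonal.
\end{proof}

\subsection{The correction step}

Put $L:=D_t+A$ and $P(t;y,\eta):=P^{(j)}(x^*,\xi^*)$.

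\begin{lemma}\label{step}
Let $\mathfrak f(t;y,\eta)$ and $\mathfrak c(y,\eta)$ be homogeneous of degree $k$, and suppose that $P(t_0)\mathfrak c=\mathfrak c$ for some $t_0\in J$. Then there is a symbol $\fa=\fa_k+\fa_{k-1}$ such that
\[
P\fa_k=\fa_k,\qquad\fa_k(t_0)=\mathfrak c,\qquad LI(\fa)-I(\mathfrak f)\in\mathcal I^{k-1}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{action}, $LI(\fa)=I(p\fa+D_t\fa)$ modulo $\mathcal I^{k-1}$, where $p:=\varphi_t+q+w^{-1}D_tw$. Write its leading term as
\[
p_1=\Lambda+\varphi_{\eta_\alpha}b_\alpha,\qquad\Lambda:=p_1|=A_\prin(x^*,\xi^*)-h .
\]
Differentiating $A_\prin P^{(j)}=hP^{(j)}$ gives $P^{(j)}\,dA_\prin\,P^{(j)}=dh\,P^{(j)}$. Together with \eqref{q} and the third identity \eqref{ids}, this yields $P(\partial_xp_1|)P=0$. By (iii), it follows that $P(b_\alpha|)P=0$. Formula \eqref{parts} now shows that
\[
LI(\fa)=I(\Lambda\fa+T\fa)\mod\mathcal I^{k-1},\qquad T:=D_t+i(b_\alpha|)\,\partial_{\eta_\alpha}+c,
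\]
with $c(t;y,\eta)$ homogeneous of degree zero. So we have to solve $\Lambda\fa_{k-1}+T\fa_k=\mathfrak f$ with $P\fa_k=\fa_k$.

If $P\fa_k=\fa_k$, the derivatives of $\fa_k$ in $\eta$ drop out of $PT\fa_k$:
\[
PT\fa_k=P(D_t+c')\fa_k,\qquad c':=c+i(b_\alpha|)P_{\eta_\alpha}.
\]
Define $\fa_k$ on all of $J$ by the linear ordinary differential equation
\begin{equation}\label{ode}
\dot\fa_k=\dot P\fa_k+iP(\mathfrak f-c'\fa_k),\qquad\fa_k(t_0)=\mathfrak c .
\end{equation}
Since $P\dot PP=0$, the function $\mathfrak n:=(1-P)\fa_k$ satisfies $\dot{\mathfrak n}=-P\dot P\mathfrak n$, so it vanishes. Multiplying \eqref{ode} by $P$ then gives $P(\mathfrak f-T\fa_k)=0$. As $\Lambda$ is invertible on $\ker P$, we can take $\fa_{k-1}:=(\Lambda|_{\ker P})^{-1}(\mathfrak f-T\fa_k)$.
\end{proof}

\subsection{Construction of the propagators}

\begin{proof}[Proof of \eqref{maineq}]
We treat $U^+$; for $U^-$ replace $\theta(A)$ by $\theta(-A)$ and $j>0$ by $j<0$. Put $\Pi:=\theta(A)$ and let $\Pi_0$ be the smoothing projection onto $\ker A$. Since $2\Pi\equiv1+A(A^2+\Pi_0)^{-1/2}$, Seeley's theorem gives $\Pi\in\Psi^0$ and $\Pi_\prin=\sum_{j>0}P^{(j)}$.

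Let $\mathcal I_j^k$ be the space $\mathcal I^k$ for the $j$-th phase function. We claim that for each $k=0,-1,-2,\dots$ there are $V_j\in\mathcal I^0_j$, $j>0$, such that
\begin{equation}\label{ind}
\Pi V_j\equiv V_j,\qquad LV_j\in\mathcal I_j^k,\qquad Y:=\Pi-\sum_{j>0}V_j(0)\in\Psi^k .
\end{equation}
For $k=0$ take $V_j=0$. Suppose that \eqref{ind} holds. Then $\Pi Y\equiv Y$, so the symbol $Y_k$ of degree $k$ satisfies
\[
Y_k=\sum_{j>0}P^{(j)}Y_k .
\]
Lemma~\ref{step} with $t_0=0$ and $\mathfrak c=P^{(j)}Y_k$ provides $C_j\in\mathcal I_j^k$ with $L(V_j+C_j)\in\mathcal I_j^{k-1}$. Replace $V_j$ by $V_j+\Pi C_j$, and check the three conditions for $k-1$.
\begin{itemize}
\item The first holds because $\Pi^2=\Pi$.
\item The second holds because $L(V_j+\Pi C_j)\equiv\Pi L(V_j+C_j)$ and $\Pi$ preserves $\mathcal I_j^{k-1}$.
\item The leading symbol of $C_j$ takes values in the range of $P^{(j)}$, so $\Pi C_j-C_j\in\mathcal I_j^{k-1}$ by Lemmata~\ref{reduce} and~\ref{action}. By Lemma~\ref{zero}, $\sum_{j>0}\Pi C_j(0)$ has principal symbol $Y_k$, which gives the third.
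\end{itemize}

Summing the corrections asymptotically, we obtain $V=\sum_{j>0}I^{(j)}(\fa^{(j)})$ with $LV\equiv0$ and $V(0)\equiv\Pi$. By Duhamel's formula,
\[
V(t)-U^+(t)=e^{-itA}\bigl(V(0)-\Pi\bigr)+i\int_0^te^{-i(t-s)A}(LV)(s)\,ds .
\]
The right-hand side has a smooth kernel, since $e^{-itA}$ is a strongly continuous group on every Sobolev space and its generator has order one.
\end{proof}

The next lemma supplies the uniqueness statement and so completes the proof of Theorem~\ref{main}.

\begin{lemma}\label{unique}
If $\fa$ is a symbol and $I(\fa)\equiv0$, then $\fa\in S^{-\infty}$.
\end{lemma}

\begin{proof}
We may assume that $\fa\in S^k$ is scalar, and it suffices to show that $\fa_k(t_0)=0$ for each $t_0\in J$. Take a scalar self-adjoint $H\in\Psi^1$ with principal symbol $h$. For $H$ we have $P=1$, so Lemma~\ref{step} produces no second term. Repeated use of that lemma gives $\mathfrak b\in S^k$ with $\mathfrak b(t_0)-\fa(t_0)\in S^{-\infty}$ and $(D_t+H)I(\mathfrak b)\equiv0$, where $\mathfrak b_k$ solves \eqref{ode} with $\mathfrak f=0$. Duhamel's formula, started at $t_0$, shows that $I(\mathfrak b)\equiv0$. Hence $\mathfrak b_k(0)=0$ by Lemma~\ref{zero}, and $\fa_k(t_0)=\mathfrak b_k(t_0)=0$ by \eqref{ode}.
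\end{proof}

\begin{remark}
The proof is an algorithm. Each homogeneous component of $\fa^{(j)}$ is obtained from the local symbols of $A$ and $\theta(\pm A)$ by finitely many differentiations, algebraic operations and solutions of \eqref{ode}.
\end{remark}

\section{Principal symbol of the Dirac propagator}\label{sec:principal}

From now on $A=W$ and $h:=\|\eta\|$. The principal symbol has eigenvalues $\pm h$, with eigenprojections $P^\pm=\frac12(1\pm\sigma^\alpha\eta_\alpha/h)$ and unit speed geodesics $x^\pm$ as trajectories. Theorem~\ref{main} gives $u^\pm\equiv I^\pm(\fa^\pm)$. By uniqueness, for the phase functions \eqref{LC} the $\fa^\pm$ are the full symbols defined in \cite{CV}.

We use the curvature convention $\Ric_{\alpha\beta}=R^\gamma{}_{\alpha\gamma\beta}$, with $\Ric>0$ on spheres. The spin connection has curvature
\[
F_{\alpha\beta}:=\partial_\alpha\omega_\beta-\partial_\beta\omega_\alpha+[\omega_\alpha,\omega_\beta]=\tfrac14R_{\mu\nu\alpha\beta}\sigma^\mu\sigma^\nu
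\]
and satisfies the standard identities \cite[Chapter~II]{LM}
\begin{equation}\label{spin}
\nabla_\alpha\sigma^\beta=-[\omega_\alpha,\sigma^\beta],\qquad
F_{\alpha\beta}\sigma^\beta=\tfrac12\Ric_{\alpha\beta}\sigma^\beta,\qquad
W^2=(\nabla^S)^*\nabla^S+\tfrac14\mathcal R .
\end{equation}
These identities and the anticommutation relations are unchanged under $\sigma\mapsto-\sigma$, which turns $W$ into $-W$ and preserves $\omega$. Also, $U^-(t)$ is the positive propagator of $-W$ at time $-t$. Hence formulae for $\fa^-$ follow from those for $\fa^+$ by the substitution
\begin{equation}\label{sym}
(t,\sigma)\mapsto(-t,-\sigma).
\end{equation}
We omit the superscript $+$ in proofs.

Introduce the function $\mathcal E$ and the vector field $X$ on $J\times M$,
\[
\mathcal E:=g^{\alpha\beta}\varphi_{x^\alpha}\varphi_{x^\beta}-\varphi_t^2,\qquad
X=X^t\partial_t+X^\alpha\partial_{x^\alpha}:=-\varphi_t\,\partial_t+g^{\alpha\beta}\varphi_{x^\beta}\,\partial_{x^\alpha},
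\]
so that $\dv X=\Delta\varphi-\varphi_{tt}$. By the last identity \eqref{spin} and the product rule,
\begin{equation}\label{wave}
\begin{gathered}
0\equiv(\partial_t^2+W^2)I(\fa)\equiv I(a),\\
a:=\bigl[\mathcal E-i(\dv X+2X\log w)\bigr]\fa-2i\bigl(X^t\dot\fa+X^\alpha\omega_\alpha\fa\bigr)+w^{-1}(\partial_t^2+W^2)(w\fa).
\end{gathered}
\end{equation}

\begin{theorem}\label{principal}
For any phase functions and all $t\in J$,
\[
\fa_0^\pm(t;y,\eta)=\tau^\pm(t;y,\eta)\,P^\pm(y,\eta),
\]
where $\tau^\pm$ is parallel transport along $x^\pm$ with respect to $\nabla^S$.
\end{theorem}

Writing $P^\pm=v^\pm[v^\pm]^*$ with unit eigenvectors $v^\pm$, one recovers \cite[Theorem~6.1]{CV}.

\begin{proof}
We show that the square bracket in \eqref{wave} contributes nothing in degree one. By \eqref{ids}, $X|=h(\partial_t+\dot x^*\cdot\partial_x)$ and $\mathcal E=O(|z|^2)$. Write $\mathcal E=\varphi_{\eta_\alpha}\varphi_{\eta_\beta}c_{\alpha\beta}$ with $c$ symmetric. Formula \eqref{parts} replaces $\mathcal E$, to leading order, by
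\[
i\,\varphi_{\eta_\alpha\eta_\beta}c_{\alpha\beta}|=\tfrac i2\tr\bigl(\varphi_{x\eta}^{-1}\,\mathcal E_{x\eta}\bigr)| .
\]
Differentiate the identity $\mathcal E_\eta=2X\varphi_\eta$ in $x$. As $\varphi_\eta|=0$ and $X^t|=h$ are constant in $t$, on the flow we have $\varphi_{t\eta}=-\dot x^*\cdot\varphi_{x\eta}$ and $\partial_tX^t=-\dot x^*\cdot\partial_xX^t$. Hence, on the flow,
\[
\tfrac12\tr\bigl(\varphi_{x\eta}^{-1}\,\mathcal E_{x\eta}\bigr)
=X\log\det\varphi_{x\eta}+\partial_{x^\alpha}X^\alpha+\partial_tX^t
=2X\log w+\dv X,
\]
which is the required cancellation. Lemma~\ref{unique} now gives $\dot\fa_0+\dot x^{*\alpha}\omega_\alpha\fa_0=0$. By Lemma~\ref{zero}, $\fa_0(0)=\theta(W)_\prin=P$.
\end{proof}

\section{Small time expansion of the symbol}\label{sec:small}

As in \cite[Section~7]{CV}, we now take $J$ small and use \eqref{LC} with $\epsilon=0$.

Define the contorsion of the framing by $\nabla_\alpha e_j{}^\beta=-K^\beta{}_{\alpha\gamma}e_j{}^\gamma$, and put $\Ks_{\alpha\beta}:=\frac12K^\mu{}_\alpha{}^\nu E_{\mu\nu\beta}$, where $E$ is the volume form. Then \eqref{W} and the first identity \eqref{spin} give
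\begin{gather*}
\omega_\alpha=-\tfrac i2\Ks_{\alpha\beta}\,\sigma^\beta,\\
\Omega_{\alpha\beta}:=\omega_{(\alpha}\omega_{\beta)}-\nabla_{(\alpha}\omega_{\beta)}
=\tfrac i4\bigl(\nabla_\alpha\Ks_{\beta\mu}+\nabla_\beta\Ks_{\alpha\mu}\bigr)\sigma^\mu-\tfrac14\Ks_{\alpha\mu}\Ks_\beta{}^\mu ,
\end{gather*}
where round brackets denote symmetrisation.

\begin{theorem}\label{small}
For an arbitrary framing, with all coefficients evaluated at $(y,\eta)$,
\begin{align}
\fa_0^\pm&=\Bigl(1\mp t\,h_{\eta_\alpha}\omega_\alpha+\frac{t^2}2\,h_{\eta_\alpha}h_{\eta_\beta}\Omega_{\alpha\beta}\Bigr)P^\pm+O(t^3),\label{a0}\\
\fa_{-1}^\pm&=-i\omega_\alpha P^\pm_{\eta_\alpha}\mp\frac{it}{24h}\,\mathcal R\,P^\pm-\frac{it}{8h^2}\Ric_{\alpha\beta}\eta^\alpha\sigma^\beta\notag\\
&\qquad\pm it\,\Omega_{\alpha\beta}\Bigl(h_{\eta_\alpha}P^\pm_{\eta_\beta}+\frac12h_{\eta_\alpha\eta_\beta}P^\pm\Bigr)+O(t^2).\label{a1}
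\end{align}
\end{theorem}

\begin{proof}
Use normal coordinates centred at $y=0$, in which $x^\pm=\pm t\eta/h$. Formula \eqref{a0} is the Taylor expansion of Theorem~\ref{principal}. We prove \eqref{a1} in three steps.

\medskip
\textbf{Step 1: phase and weight.} Put $C_{\alpha\beta}:=R_{\alpha\mu\beta\nu}\eta^\mu\eta^\nu$. Then $C_{\alpha\beta}\eta^\beta=0$ and $\partial_{\eta_\beta}C_{\alpha\beta}=-\Ric_{\alpha\beta}\eta^\beta$. Let $O_n$ stand for $O((|x|+|t|)^n)$. The standard expansions in normal coordinates read
\begin{gather*}
g_{\alpha\beta}=\delta_{\alpha\beta}-\tfrac13R_{\alpha\mu\beta\nu}x^\mu x^\nu+O_3,\qquad
\rho=1-\tfrac16\Ric(x,x)+O_3,\\
\dist^2(x,x^+)=|x-x^+|^2-\frac{t^2}{3h^2}\,C(x,x)+O_5 .
\end{gather*}
Since $\varphi=-\frac h2\,\partial_t\dist^2(x,x^+)$, they imply
\begin{equation}\label{phiw}
\varphi=x\cdot\eta-th+\frac t{3h}\,C(x,x)+O_4,\qquad
w=1+\frac1{12}\Ric(x,x)-\frac t{3h}\Ric(x,\eta)+O_3 .
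\end{equation}
At $t=0$ we have exactly $\varphi^\pm=x\cdot\eta$ and $w^\pm=\rho^{-1/2}$. So at $t=0$ an amplitude is turned into a symbol by the rule
\begin{equation}\label{rule}
x^\alpha b\mapsto i\,\partial_{\eta_\alpha}b
\end{equation}
applied to its Taylor series. By Fourier inversion, the kernel is smooth only if this symbol lies in $S^{-\infty}$.

\medskip
\textbf{Step 2: initial values.} At $t=0$ we have $u^++u^-\equiv\delta$ and $D_t(u^++u^-)\equiv-W\delta$. The first relation says that $\fa^+(0)+\fa^-(0)=1$. By \eqref{spin}, $W\delta$ has symbol $\sigma^\alpha\eta_\alpha-i\omega_\alpha\sigma^\alpha$. Put $\fd:=\fa^+(0)-\fa^-(0)$. As $\varphi^-(t)=\varphi^+(-t)$ and $w^-(t)=w^+(-t)$, the second relation becomes
\begin{equation}\label{init}
h\,\fd-\mathcal D\fd+i\bigl(\dot\fa^+(0)+\dot\fa^-(0)\bigr)=\sigma^\alpha\eta_\alpha-i\omega_\alpha\sigma^\alpha .
\end{equation}
Here $\mathcal D$ arises by \eqref{rule} from the scalar factor $\varphi_t+h+D_t\log w$. By \eqref{phiw}, it lowers the degree by at least one.

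We have $\dot\fa_0^\pm(0)=\mp h_{\eta_\alpha}\omega_\alpha P^\pm$ and $2hP_{\eta_\alpha}=\sigma^\alpha-\eta^\alpha\eta_\beta\sigma^\beta/h^2$. So the part of \eqref{init} of degree zero is $\fd_{-1}=-2i\omega_\alpha P_{\eta_\alpha}$. Hence
\[
\fa^\pm_{-1}(0)=-i\omega_\alpha P^\pm_{\eta_\alpha}.
\]

\medskip
\textbf{Step 3: the time derivative.} At $t=0$, formula \eqref{phiw} gives
\begin{gather*}
\mathcal E=C(x,x)+O_3,\qquad X=h\,\partial_t+\eta^\alpha\partial_{x^\alpha}+O_2,\qquad(\partial_t^2-\Delta)w=-\tfrac16\mathcal R+O_1,\\
\dv X=-\tfrac23\Ric(x,\eta)+O_2,\qquad X\log w=-\tfrac16\Ric(x,\eta)+O_2 .
\end{gather*}
Apply \eqref{rule} to \eqref{wave} and collect the terms of degree zero. The square bracket is $C(x,x)+i\Ric(x,\eta)$ up to terms which do not contribute, and it yields
\[
-\partial_{\eta_\alpha}\bigl[\partial_{\eta_\beta}(C_{\alpha\beta}P)+\Ric_{\alpha\beta}\eta^\beta P\bigr]
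=-\partial_{\eta_\alpha}\bigl(C_{\alpha\beta}P_{\eta_\beta}\bigr)
=-\partial_{\eta_\alpha}\frac{C_{\alpha\beta}\sigma^\beta}{2h}
=\frac{\Ric(\eta,\sigma)}{2h}.
\]
Adding the other two terms of \eqref{wave}, we find that at $t=0$
\begin{align*}
2ih\,\dot\fa_{-1}&=\frac{\Ric(\eta,\sigma)}{2h}+\frac{\mathcal R}{12}P\\
&\quad-2i\eta^\alpha\omega_\alpha\fa_{-1}+2(\partial_\beta\omega_\alpha)(\eta^\alpha P)_{\eta_\beta}+\ddot\fa_0-(\partial_\alpha\omega_\alpha+\omega_\alpha\omega_\alpha)P .
\end{align*}
Insert $\fa_{-1}(0)$ from Step~2 and $\ddot\fa_0(0)$ from \eqref{a0}. Since $\omega_\alpha\omega_\beta-\partial_\beta\omega_\alpha=\Omega_{\alpha\beta}+\frac12F_{\alpha\beta}$, the second line equals
\[
-2h\,\Omega_{\alpha\beta}\bigl(h_{\eta_\alpha}P_{\eta_\beta}+\tfrac12h_{\eta_\alpha\eta_\beta}P\bigr)-F_{\alpha\beta}\,\eta^\alpha P_{\eta_\beta}.
\]
By \eqref{spin}, $F_{\alpha\beta}\eta^\alpha P_{\eta_\beta}=\Ric(\eta,\sigma)/(4h)$. Dividing by $2ih$ gives \eqref{a1} for $\fa^+$, and \eqref{sym} gives it for $\fa^-$.
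\end{proof}

\begin{remark}\label{sign}
Theorem~\ref{small} agrees with \cite[Theorem~7.13]{CV} except for the sign of the Ricci term in $\fa^+_{-1}$. In \cite[Theorems~7.10 and~7.13]{CV} that term is printed as $\pm\frac{it}{8h^2}\Ric(\eta,\sigma)$, which is incompatible with \eqref{sym}. Adding the formulae of \cite[Lemmata~7.8 and~7.9]{CV} gives the sign in \eqref{a1}. The term is trace-free, so the Weyl coefficients are not affected.
\end{remark}

\section{An application: spectral asymptotics}\label{sec:weyl}

Let $T_0$ be the infimum of the lengths of geodesic loops in $M$. Take $\hat\mu\in C_0^\infty(-T_0,T_0)$ equal to one near the origin, and put $\mu(\lambda):=\frac1{2\pi}\int e^{it\lambda}\hat\mu(t)\,dt$.

\begin{theorem}\label{weyl}
As $\lambda\to+\infty$,
\[
(N_\pm'*\mu)(y,\lambda)=\frac{\lambda^2}{2\pi^2}-\frac{\mathcal R(y)}{48\pi^2}+O(\lambda^{-1}).
\]
\end{theorem}

\begin{proof}
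The left-hand side equals $\frac1{2\pi}\int e^{it\lambda}\hat\mu(t)\tr u^\pm(\pm t,y,y)\,dt$. By Theorem~\ref{main}, the integrand is smooth for $0<|t|<T_0$. So we may shrink the support of $\hat\mu$ and use the real phase functions of Section~\ref{sec:small}.

The functions $N_\pm$ do not change when $W$ is conjugated by some $G:M\to\mathrm{SU}(2)$. Choosing $G$ near $y$ to be parallel transport from $y$, we arrange that $x^\alpha\omega_\alpha=0$ in normal coordinates. Then $\omega(y)=\Omega(y)=0$, and Theorem~\ref{small} gives
\[
\tr\fa_0^\pm=1+O(t^3),\qquad\tr\fa_{-1}^\pm=\mp\frac{it\,\mathcal R}{24h}+O(t^2).
\]
We also need $\tr\fa^\pm_{-2}(0)$. Take the trace of the part of \eqref{init} of degree $-1$. As $\mathcal D$ is scalar, $\tr\fd_0=0$ and $\tr(\dot\fa^+_{-1}+\dot\fa^-_{-1})(0)=0$, we get $\tr\fd_{-2}=0$. Hence $\tr\fa_{-2}^\pm=O(t)$.

At $x=y$ we have $\varphi^\pm=\mp th$ exactly, and $w^\pm=1+O(t^3)$. In polar coordinates, with $r=h$, the quantity to be computed is therefore
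\[
\frac1{(2\pi)^4}\iint e^{it(\lambda-r)}\,b(t,r)\,dr\,dt+O(\lambda^{-\infty}).
\]
Here $b$ is a symbol in $r$, compactly supported in $t$ and vanishing for $r\le0$, with
\[
b=4\pi\Bigl[\bigl(1+O(t^3)\bigr)r^2+\Bigl(-\frac{it\,\mathcal R}{24}+O(t^2)\Bigr)r+O(t)\Bigr]\mod S^{-1}.
\]
Taylor expansion in $t$ and integration by parts in $r$ give the usual formula
\[
\frac1{2\pi}\iint e^{it(\lambda-r)}b\,dr\,dt\sim\sum_{n\ge0}\frac1{n!}(-i\partial_t\partial_r)^nb(0,\lambda).
\]
Its right-hand side is $4\pi(\lambda^2-\mathcal R/24)+O(\lambda^{-1})$. Division by $(2\pi)^3$ completes the proof.
\end{proof}

\end{document}
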